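# Categorification of polynomial representations of $U_q(\mathfrak{gl}(m|n))$, with all defining relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sartori categorified the tensor powers of the vector representation of $U_q(\mathfrak{gl}(1|1))$. We categorify them for every $U_q(\mathfrak{gl}(m|n))$, using bounded derived categories. The Chevalley functors are biadjoint up to shift and commute with the Hecke category. All defining relations lift to isomorphisms or exact triangles of functors, including the odd commutator relation and the quartic Serre relation. We deduce categorifications of all tensor products of irreducible polynomial representations.

## 1. Introduction

### Previous results

Sartori [Sa] categorified the commuting actions of $U_q(\mathfrak{gl}(1|1))$ and the Hecke algebra on $V^{\otimes d}$. He uses unbounded derived categories and completed Grothendieck groups, and obtains the commutator relation only on the Grothendieck group. For $\mathfrak{gl}(m|n)$, [Sa, §2] sketches a non-quantum version and remarks that Chevalley functors can be defined, giving an action on Grothendieck groups.

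More is known for $\mathfrak{gl}(1|1)$.

* Lauda and Manion [LM] showed that Ozsváth–Szabó algebras deform Sartori's algebras. They lifted $F$ and $(q^{-1}-q)EK$ to bimodules of square zero.
* Tian [Ti] categorified a variant with relation $EF+FE=1-T$, and its tensor powers.
* Ellis, Petkova and Vértesi [EPV] obtained a commutator triangle for tensor products of $V$ and $V^*$ with one auxiliary factor.

In higher rank, Khovanov [Kh] and Khovanov–Sussan [KS] categorified the positive halves for $\mathfrak{gl}(1|2)$ and $\mathfrak{gl}(m|1)$. Yang [Ya] realised the non-quantum polynomial representations of $\mathfrak{gl}(m|n)$ in Borel–Moore homology. That paper also announces a categorification of $U_q(\mathfrak{gl}(m|n))$ by spherical–Whittaker sheaves, joint with L. Luo and R. Yang. I have not seen that work.

To my knowledge, no earlier construction lifts the defining relations for general $m,n$ to functors. We do so here.

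### Notation

Fix $m,n\ge1$. Put $|i|=0$ for $i\le m$, $|i|=1$ for $i>m$, and $q_i=q^{(-1)^{|i|}}$. The vector representation $V$ has basis $\xi_1,\dots,\xi_{m+n}$, with
$$e_i\xi_j=\delta_{i+1,j}\xi_i,\qquad f_i\xi_j=\delta_{ij}\xi_{i+1},\qquad K_i\xi_j=q_i^{\delta_{ij}}q_{i+1}^{-\delta_{i+1,j}}\xi_j .$$
The generators $e_m,f_m$ are odd. The coproducts of $e_i$ and $f_i$ are $e_i\otimes K_i^{-1}+1\otimes e_i$ and $f_i\otimes1+K_i\otimes f_i$.

The Hecke algebra $\mathbf H_d$, with $(H_s-q^{-1})(H_s+q)=0$, acts on $V^{\otimes d}$ on the right by
$$(\xi_i\otimes \xi_j)H=(-1)^{|i||j|}\xi_j\otimes \xi_i\quad(i<j),\qquad (\xi_i\otimes \xi_i)H=(-1)^{|i|}q_i^{-1}\xi_i\otimes \xi_i .$$
The two actions generate each other's centralisers [Mi]. The $\lambda$-weight space is generated by $\xi_\lambda=\xi_1^{\otimes\lambda_1}\otimes\xi_2^{\otimes\lambda_2}\otimes\cdots$. It is an induced Hecke module, and *canonical basis* means its parabolic Kazhdan–Lusztig basis [Sa, §3.2].

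On categories, $q$ denotes the grading shift. Put
$$v_+=q,\qquad v_-=q^{-1}[-1],$$
and $v_i=v_+$ for $i\le m$, $v_i=v_-$ for $i>m$. On Grothendieck groups $v_-=-q^{-1}$. We write $[k]_vX=v^{k-1}X\oplus v^{k-3}X\oplus\dots\oplus v^{1-k}X$. Let $\mathcal H_d$ be the bounded homotopy category of Soergel bimodules for $\mathfrak S_d$.

### Results

**Theorem A.** For each weight $\lambda$ of $V^{\otimes d}$ there is a right $\mathcal H_d$-module category $\mathcal D_\lambda\simeq D^b(A_\lambda\text{-gmod})$, with $A_\lambda$ of finite global dimension. There are $\mathcal H_d$-module functors $E_i:\mathcal D_\lambda\to\mathcal D_{\lambda+\alpha_i}$ and $F_i:\mathcal D_\lambda\to\mathcal D_{\lambda-\alpha_i}$ with the following properties. All isomorphisms of functors are isomorphisms of module functors.

1. As a Hecke module, $\bigoplus_\lambda K_0(\mathcal D_\lambda)$ is the $\mathbb Z[q^{\pm1}]$-span of the monomial tensors in $V^{\otimes d}$. The indecomposable projectives give the canonical basis. On $K_0(\mathcal D_\lambda)$,
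$$[F_i]=(-1)^{|i|(\lambda_i-1)}f_i,\qquad [E_i]=(-1)^{|i+1|(\lambda_{i+1}-1)}(1-q^2)^{\delta_{im}}e_i .$$

2. Both adjoints of $F_i$ are shifts of $E_i$.

3. $E_iF_j\cong F_jE_i$ for $i\ne j$. For $|i-j|>1$, $F_iF_j\cong F_jF_i$ and $E_iE_j\cong E_jE_i$. Also $E_m^2=F_m^2=0$.

4. Let $G$ be the right adjoint of $F_m$. On $\mathcal D_\lambda$ there are exact triangles
$$F_mG\xrightarrow{\text{counit}}\mathrm{id}\to C,\qquad q^{2(\lambda_m+\lambda_{m+1})}[2\lambda_{m+1}]\,\mathrm{id}\to C\to GF_m,$$
and the composite $\mathrm{id}\to C\to GF_m$ is the unit.

5. Let $i\neq m$ and $k=\lambda_i-\lambda_{i+1}$. On $\mathcal D_\lambda$,
$$E_iF_i\cong F_iE_i\oplus[k]_{v_i}\mathrm{id}\quad(k\ge0),\qquad F_iE_i\cong E_iF_i\oplus[-k]_{v_i}\mathrm{id}\quad(k\le0).$$

6. For $i\ne m$ and $|i-j|=1$, $F_i^2F_j\oplus F_jF_i^2\cong[2]_{v_i}F_iF_jF_i$, and likewise for $E$.

7. If $m,n\ge2$, there is a commutative square
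$$\begin{array}{ccc}qv_-\,F_{m-1}F_mF_{m+1}&\to&v_-\,F_mF_{m-1}F_{m+1}\\ \downarrow&&\downarrow\\ q\,F_{m-1}F_{m+1}F_m&\to&F_{m+1}F_mF_{m-1}\end{array}$$
whose total cone $X$ satisfies $F_mX\cong XF_m$. Taking adjoints gives the corresponding relation for the $E_i$.

By (1), part (4) lifts $e_mf_m+f_me_m=[\lambda_m+\lambda_{m+1}]_q$, and part (7) lifts the quartic Serre relation (see §7). Thus (3)–(7) lift all defining relations of the idempotented quantum supergroup.

The signs in (1) can be removed by cohomological shifts. The factor $1-q^2$ also occurs in [LM, Ti]. It is forced in our model: for $d=1$, any $\mathbb C[x]$-linear functor $\mathrm{Perf}(\mathbb C)\to\mathrm{Perf}(\mathbb C[x])$ takes torsion values.

An *irreducible polynomial representation* is an irreducible summand of a tensor power of $V$.

**Theorem B.** Let $L$ be any tensor product of irreducible polynomial representations. There are triangulated subquotients $\mathcal C_\lambda$ of the $\mathcal D_\lambda$ to which the functors and properties (2)–(7) descend, such that $\mathbb C(q)\otimes\bigoplus_\lambda K_0(\mathcal C_\lambda)\cong L$, with the action normalised as in (1).

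We do not treat $V^*$, and we do not give a 2-category by generators and relations.

Combining trivial and sign modules follows [Sa]. Building Chevalley operators from merges and splits follows the ladder webs of [CKM, TVW]. The shift $v_-$ is suggested by Koszul duality [BY], and Proposition 9 is modelled on the classification of projective functors [BG].

## 2. The categories

### Conventions

The ground field is $\Bbbk=\mathbb C$. We work with small idempotent complete stable $\infty$-categories, linear over perfect complexes of graded vector spaces. Thus natural transformations have cones.

$\mathrm{Hom}(X,Y)$ is a complex with a bidegree (cohomological, internal), and $q\Bbbk$ lies in bidegree $(0,1)$. A *morphism* is a class of bidegree $(0,0)$. For module functors, $\mathrm{Hom}$ means module transformations. We write $\langle\cdots\rangle$ for the generated thick subcategory closed under $q^{\pm1}$. "Filtered by" means "an iterated extension of".

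We use three standard facts. For the first two, see [GR, Ch. 1] and [HSS, §4].

* **(F1)** An adjoint of a module functor over a rigid monoidal category is a module functor.
* **(F2)** Relative tensor product is a 2-functor, exact on functor categories. In particular it preserves adjunctions and cones.
* **(F3)** Suppose an idempotent complete additive subcategory $\mathcal A$ generates $\mathcal D$, with no nonzero morphisms $X\to Y[i]$ for $X,Y\in\mathcal A$ and $i\ne0$. Then $\mathcal D\simeq K^b(\mathcal A)$, and $K_0(\mathcal D)$ is the split Grothendieck group of $\mathcal A$. If $\mathcal A$ is Krull–Schmidt, its objects are therefore determined by their classes.

Let $R=\Bbbk[x_1,\dots,x_d]$ with $\deg x_j=2$, and let $B_s=q^{-1}R\otimes_{R^s}R$. The category $\mathcal H_d$ is rigid. The class of the indecomposable bimodule $B_w$ is the Kazhdan–Lusztig element $b_w$ [So, EW]. Put
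$$\nabla_s=[qR\to B_s],\qquad\Delta_s=[B_s\to q^{-1}R],$$
with $B_s$ in degree $0$. These complexes are mutually inverse and satisfy the braid relations [Ro]. They define $\nabla_w$ and $\Delta_w$, of classes $H_w$ and $\overline{H_w}$.

We have $\nabla_sB_s\cong q^{-1}B_s$. On $\nabla_w$ and $\Delta_w$, left multiplication by $x_j$ is homotopic to right multiplication by $x_{w^{-1}(j)}$. By [LW],
$$\mathrm{Hom}(\Delta_w,\nabla_{w'})\cong\delta_{ww'}R.\tag{2.1}$$

If $s,s'$ are simple reflections and $s'w=ws>w$, then
$$\nabla_wB_s\cong B_{s'}\nabla_w,\qquad\Delta_wB_s\cong B_{s'}\Delta_w.\tag{2.2}$$
Indeed, conjugation by $\nabla_w$ or $\Delta_w$ takes $\nabla_s$ to $\nabla_{s'}$. And $B_s$ is the fibre of the nonzero morphism $\nabla_s\to qR[1]$, which is unique up to a scalar.

### Definition

We use two right $\mathcal H_a$-modules.

* $\chi_a^+=\mathrm{Perf}(\Bbbk[x_1,\dots,x_a])$, on which bimodules act by tensor product.
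* $\chi_a^-=\mathrm{Perf}(\Bbbk)$. The $B_w$ with $w\ne1$ and the positive degree endomorphisms of $R$ generate a tensor ideal in Soergel bimodules. The quotient is the category of graded vector spaces, and we act through this quotient.

For an $\mathcal H_a$-module $\mathcal M$ and an $\mathcal H_b$-module $\mathcal N$, put
$$\mathcal M\odot\mathcal N=(\mathcal M\boxtimes\mathcal N)\otimes_{\mathcal H_a\boxtimes\mathcal H_b}\mathcal H_{a+b}.$$
This operation is associative and 2-functorial. Hence functors acting on different factors commute, and relations between functors persist when further factors are added.

A *coloured composition* $\lambda$ of $d$ has each block labelled even ($+$) or odd ($-$). A weight is coloured by making its first $m$ blocks even and the others odd. Define
$$\mathcal D_\lambda=\chi^\pm_{\lambda_1}\odot\chi^\pm_{\lambda_2}\odot\cdots=\chi_\lambda\otimes_{\mathcal H_\lambda}\mathcal H_d,$$
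where $\chi_\lambda$ and $\mathcal H_\lambda$ are the external products. Put $\mathcal D_\lambda=0$ if a part is negative.

The rank one free module gives an object $\mathbf 1$ that generates $\mathcal D_\lambda$ as a module category. Let $p:\mathcal H_d\to\mathcal D_\lambda$ be $Y\mapsto\mathbf 1Y$. If $s$ lies in a block with shift $v=v_\pm$, the definitions give
$$\mathbf 1\nabla_s\cong v^{-1}\mathbf 1,\qquad\mathbf 1\Delta_s\cong v\mathbf 1.\tag{2.3}$$
Moreover $\mathbf 1B_s$ is $[2]_q\mathbf 1$ for an even block and $0$ for an odd block.

Write $\Phi^{\rm ra}$ and $\Phi^{\rm la}$ for right and left adjoints. For one even block, $p$ forgets the left action, and $p^{\rm ra}=\mathrm{Hom}_{R^{\mathfrak S_d}}(R,-)$. The ring $R$ is a free Frobenius extension of its invariants. So if all blocks are even and $w_\lambda$ is the longest element of $\mathfrak S_\lambda$, then
$$p^{\rm ra}\mathbf 1\cong q^{-\ell(w_\lambda)}B_{w_\lambda},\qquad pp^{\rm ra}\cong\bigoplus_{u\in\mathfrak S_\lambda}q^{-2\ell(u)}\mathrm{id}.\tag{2.4}$$

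### Standard objects

The ring $R$, as endomorphisms of the unit of $\mathcal H_d$, acts centrally on $\mathcal D_\lambda$. Module functors are $R$-linear.

Let $W^\lambda$ be the set of shortest representatives of $\mathfrak S_\lambda\backslash\mathfrak S_d$. For $w\in W^\lambda$ put
$$\nabla^\lambda_w=\mathbf 1\nabla_w,\qquad \Delta^\lambda_w=\mathbf 1\Delta_w,\qquad R_w=R/(x_{w^{-1}(j)}: j\text{ in an odd block}).$$

**Lemma 1.**

(a) $\mathrm{End}(\nabla^\lambda_w)=\mathrm{End}(\Delta^\lambda_w)=R_w$, and $\mathrm{Hom}(\Delta^\lambda_w,\nabla^\lambda_{w'})\cong\delta_{ww'}R_w$.

(b) Every object $Y$ has a filtration with one piece in each $\langle\nabla^\lambda_w\rangle\simeq\mathrm{Perf}(R_w)$, with shorter $w$ occurring as subobjects. This piece corresponds to $\mathrm{Hom}(\Delta_w^\lambda,Y)$. Dually, $Y$ has a filtration with pieces in $\langle\Delta^\lambda_w\rangle$, with shorter $w$ occurring as quotients. These pieces are dual to $\mathrm{Hom}(Y,\nabla^\lambda_w)$.

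(c) Every module functor $\mathcal D_\lambda\to\mathcal D_\mu$ has both adjoints.

*Proof.* (a) By (2.1), each $\nabla_w$ either lies in $\mathcal H_\lambda$ or is right orthogonal to it. So the inclusion $\mathcal H_\lambda\subset\mathcal H_d$ has a right adjoint $\rho$. By (F1) and (F2),
$$\mathrm{Hom}_{\mathcal D_\lambda}(\mathbf 1,\mathbf 1Y)=\mathrm{Hom}_{\chi_\lambda}(\mathbf 1,\mathbf 1\rho(Y)).$$
Taking $Y=R$ computes $\mathrm{End}(\mathbf 1)$. Invertibility of $\nabla_w$ and $\Delta_w$ gives the other endomorphism rings.

Now take $Y=\nabla_{w'}\Delta_w^{-1}$. For $u\in\mathfrak S_\lambda$ we have $\mathrm{Hom}(\Delta_u,\rho Y)=\mathrm{Hom}(\Delta_{uw},\nabla_{w'})$. Hence $\rho Y\cong R$ if $w=w'$, and $\rho Y=0$ otherwise.

(b) The $\nabla_w^\lambda$ generate, by (2.3). Also $\nabla^\lambda_w\in\langle\Delta^\lambda_{w'}:w'\le w\rangle$. Thus $\mathrm{Hom}(\nabla^\lambda_w,\nabla^\lambda_{w'})=0$ unless $w'\le w$. This gives a semiorthogonal decomposition, and (a) identifies its pieces. The dual argument is the same.

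(c) By (a) and (b), all Hom complexes have finitely generated total cohomology over $R$. The decomposition in (b) extends to ind-objects, and each $R_w$ is a polynomial ring. So an ind-object $Y$ lies in $\mathcal D_\lambda$ as soon as every $\mathrm{Hom}(\Delta_w^\lambda,Y)$ has finitely generated total cohomology. This applies to the ind-object representing $\mathrm{Hom}(\Phi(-),Y')$, and gives the right adjoint. For the left adjoint use opposite categories. ∎

It follows that $K_0(\mathcal D_\lambda)$ is free on the classes $N_w=[\nabla_w^\lambda]$. By (2.3) it is the Hecke module induced from trivial modules on even blocks and sign modules on odd blocks. For a weight $\lambda$, we identify $[\mathbf 1]$ with $\xi_\lambda$.

The canonical basis element $\underline N_w$ is the unique bar-invariant element of $N_w+\sum_{w'<w}q\mathbb Z[q]N_{w'}$.

**Proposition 2.** Let $\mathcal P_\lambda$ consist of the summands of the objects $\mathbf 1B$, with $B$ a Soergel bimodule. Its indecomposables are, up to shift, objects $P_w$ of class $\underline N_w$. The algebra $A_\lambda=\mathrm{End}(\bigoplus_w P_w)^{\rm op}$ has finite global dimension, and $\mathcal D_\lambda\simeq K^b(\mathcal P_\lambda)\simeq D^b(A_\lambda\text{-gmod})$.

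*Proof.* We claim that $\nabla_w^\lambda B_s$ is filtered by $q$-shifts of objects $\nabla^\lambda_{w'}$. There are three cases.

* If $w<ws\in W^\lambda$, use the triangle $qR\to B_s\to\nabla_s$.
* If $ws<w$, reduce to the first case using $\nabla_sB_s\cong q^{-1}B_s$.
* Otherwise $ws=s'w$ with $s'\in\mathfrak S_\lambda$, and (2.2) applies.

The same holds for $\Delta$. By Lemma 1(b), having such filtrations passes to summands. Hence Hom complexes in $\mathcal P_\lambda$ lie in cohomological degree $0$, and (F3) applies. The criterion in the proof of Lemma 1(c) shows that every finitely generated graded $A_\lambda$-module is perfect. It remains to compute the classes.

Suppose first that $\lambda$ is even. By (2.4), $q^{\ell(w_\lambda)}p^{\rm ra}$ takes $\mathcal P_\lambda$ to Soergel bimodules. It induces the embedding $N_1h\mapsto b_{w_\lambda}h$, which takes $\underline N_w$ to $b_{w_\lambda w}$ [Sa, §3.2]. So every object of $\mathcal P_\lambda$ has nonnegative coefficients in the canonical basis.

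The class of $\mathbf 1B_{w_\lambda w}$ is a multiple of $\underline N_w$. By positivity, so is the class of each of its summands. The indecomposables up to shift give a basis of $K_0$. Therefore $\mathbf 1B_{w_\lambda w}$ is a sum of shifts of one indecomposable $P_w$, of class $\underline N_w$.

In general, let $\lambda^+$ be obtained by replacing the odd blocks by even blocks of size one. Applying $p$ to these blocks gives a functor $\mathcal D_{\lambda^+}\to\mathcal D_\lambda$ with $\mathbf 1B\mapsto\mathbf 1B$. It sends $\underline N_w$ to $\underline N_w$ if $w\in W^\lambda$, and to $0$ otherwise [Sa, §3.2].

Write $\underline N_w=\sum n_{w'}N_{w'}$. By bar invariance and Lemma 1, an object of $\mathcal P_\lambda$ with this class has endomorphism ring of graded dimension
$$\sum_{w'}n_{w'}^2\dim_qR_{w'}\in1+q\mathbb Z[[q]].$$
So it is indecomposable. These classes span $K_0$, so there are no other indecomposables. ∎

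The proof also shows:

**(∗)** If $w$ is longest in $\mathfrak S_{\lambda^+}w$, then $\mathbf 1B_w$ is zero or a sum of shifts of one indecomposable.

## 3. Recognising a functor from one value

**Lemma 3.** Let $\pi:\mathcal D_\mu\to\mathcal D_\lambda$ be a module functor whose image generates, and let $J=\mathrm{Cone}(\pi\pi^{\rm ra}\to\mathrm{id})$. For module functors $\Phi,\Psi$ on $\mathcal D_\lambda$, the complex $\mathrm{Hom}(\Phi,\Psi)$ has a complete descending filtration with layers
$$\mathrm{Hom}(\Phi J^i\pi,\Psi\pi),\qquad i\ge0 .$$
The projection to layer $0$ is restriction along $\pi$.

*Proof.* Apply $\mathrm{Hom}(-,\Psi)$ to the triangles $\Phi J^i\pi\pi^{\rm ra}\to\Phi J^i\to\Phi J^{i+1}$. Adjunction identifies the layers.

The counit is split surjective on each object $\pi Y$. So the maps $J^i\to J^{i+1}$ vanish on these generators, and $\operatorname{colim}_i\Phi J^i=0$ after ind-completion. Hence $\operatorname{holim}_i\mathrm{Hom}(\Phi J^i,\Psi)=0$, which is completeness. ∎

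Order bidegrees lexicographically, with the cohomological degree first. Call a complex *nonnegative* if its cohomology lies in bidegrees $\ge(0,0)$.

**Lemma 4.** Let $\Phi,\Psi:\mathcal D_\lambda\to\mathcal D_\mu$ be module functors. If $\Phi\mathbf 1\cong\Psi\mathbf 1$ and $\mathrm{End}(\Phi\mathbf 1)$ is nonnegative, then $\Phi\cong\Psi$.

*Proof.* Apply Lemma 3 to $p$. Module functors out of $\mathcal H_d$ are the same as objects. So the layers are $\mathrm{Hom}(\Phi J^i\mathbf 1,\Psi\mathbf 1)$.

We have $pp^{\rm ra}\mathbf 1=\mathbf 1\otimes U$, where the bigraded space $U$ is a tensor product over the blocks. An even block contributes $\bigoplus_u q^{-2\ell(u)}\Bbbk$, by (2.4).

For an odd block, $\mathrm{Hom}(B_w,p^{\rm ra}\mathbf 1)=\delta_{w,1}\Bbbk$. Thus $p^{\rm ra}\mathbf 1$ is the minimal projective resolution of a one-dimensional module over $\mathrm{End}(\bigoplus B_w)$. It has $R$ in degree $0$ and all other terms in negative degrees.

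The counit at $\mathbf 1$ splits. Therefore $U=\Bbbk\oplus\bar U$, where $\bar U^*$ lies in bidegrees $>(0,0)$, and $J\mathbf 1\cong\mathbf 1\otimes\bar U[1]$.

For $i\ge1$, layer $i$ thus lies in bidegrees $>(i,0)$. In internal degree $0$ it lies in cohomological degrees $\ge2$. So every morphism $\Phi\mathbf 1\to\Psi\mathbf 1$ lifts to a module transformation. A module transformation that is invertible at $\mathbf 1$ is invertible, since $\mathbf 1$ generates. ∎

## 4. The Chevalley functors

Fix a colour, with shift $v$. Restricted to $\mathcal H_a\boxtimes\mathcal H_b$, the module $\chi_{a+b}$ is $\chi_a\boxtimes\chi_b$. This identification induces the *merge*
$$M_{a,b}:\chi_a\odot\chi_b\to\chi_{a+b},\qquad\mathbf 1Y\mapsto\mathbf 1Y .$$
Define the *split* $S_{a,b}=v^{ab}M_{a,b}^{\rm ra}$. Merges are associative, so splits are coassociative.

By adjunction, (2.3) and Lemma 1(b),
$$\begin{aligned}S_{a,b}\mathbf 1&\text{ is filtered by the }v^{ab-\ell(w)}\mathbf 1\nabla_w,\\ v^{-ab}M_{a,b}^{\rm la}\mathbf 1&\text{ is filtered by the }v^{\ell(w)-ab}\mathbf 1\Delta_w,\end{aligned}\tag{4.1}$$
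where each $w\in W^{(a,b)}$ occurs once.

Call $\lambda$ *monochromatic* if all its blocks have the fixed colour. In that case, let $\mathcal F(\nabla)$ consist of the objects filtered by $v$-shifts of the $\nabla_w^\lambda$, and define $\mathcal F(\Delta)$ similarly. Objects in both are called *tilting*. A module functor between monochromatic categories is *good* if it preserves $\mathcal F(\nabla)$.

**Lemma 5.**

(a) Good functors preserve $\mathcal F(\Delta)$, and their adjoints are good. Merges and splits are good.

(b) Tilting objects are determined by their classes.

(c) $M_{a,b}^{\rm la}\cong v^{ab}S_{a,b}$.

*Proof.* Here $R_w=R$ in the even case and $R_w=\Bbbk$ in the odd case. Finite sums of $v$-shifts of $R_w$ are closed under extensions. In the even case they are free modules in degree $0$. In the odd case they lie in bidegrees $(j,-j)$, so connecting maps vanish.

Hence $\mathrm{Hom}(Y,Y')$ is such a sum whenever $Y\in\mathcal F(\Delta)$ and $Y'\in\mathcal F(\nabla)$. By Lemma 1(b), this property characterises each of the two classes in terms of the other. In particular both are closed under summands.

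(a) We have $\nabla_w\Delta_{w_0}\cong\Delta_{ww_0}$. So right multiplication by $\Delta_{w_0}$ carries $\mathcal F(\nabla)$ onto $\mathcal F(\Delta)$. A module functor therefore preserves one class if and only if it preserves the other. The statement on adjoints now follows from the characterisation above. Merges are good by (2.3).

(b) There are no nonzero morphisms $T\to T'[i]$ between tilting objects for $i\ne0$. By (F3) it suffices to show that tilting objects generate.

On the category with all blocks of size one, let $\Theta_i=S_{1,1}M_{1,1}$ act on blocks $i,i+1$. Let $\pi$ be the merge from this category to $\mathcal D_\lambda$. For a reduced expression $w=s_{i_1}\cdots s_{i_l}\in W^\lambda$, the object $\pi\Theta_{i_1}\cdots\Theta_{i_l}\mathbf 1$ is tilting. Its class is
$$N_1(H_{s_{i_1}}+v)\cdots(H_{s_{i_l}}+v)=N_w+\text{shorter terms}.$$
The class determines the filtration multiplicities. So generation follows by induction on length.

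(c) Both objects in (4.1) are tilting. The class of the first is
$$N_1\sum_{u\in\mathfrak S_{a+b}}v^{\ell(w_0)-\ell(u)}H_u\Big/[a]_v!\,[b]_v!,$$
which is bar invariant. The class of the second is its bar conjugate. By (b) the two objects are isomorphic.

Their endomorphism complex is then filtered by the $v^{2(ab-\ell(w))}R_w$, so it is nonnegative. Apply Lemma 4. ∎

Let $\kappa=p:\chi_1^+\to\chi_1^-$ be the *colour change* $-\otimes_{\Bbbk[x]}\Bbbk$. Then
$$\kappa^{\rm ra}\mathbf 1=\mathrm{Cone}(x:q^2\mathbf 1\to\mathbf 1),\qquad \kappa^{\rm la}\mathbf 1=q^{-2}[-1]\,\kappa^{\rm ra}\mathbf 1 .$$
The endomorphism complex of this object is $\Bbbk\oplus q^{-2}\Bbbk[-1]$, which is nonnegative. The cone of the counit $\kappa\kappa^{\rm ra}\mathbf 1\to\mathbf 1$ is $q^2\mathbf 1[2]$. So Lemma 4 gives $\kappa^{\rm la}\cong q^{-2}[-1]\kappa^{\rm ra}$ and a triangle
$$\kappa\kappa^{\rm ra}\to\mathrm{id}\xrightarrow{\,y\,}v_-^{-2}\,\mathrm{id}.\tag{4.2}$$

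**Definition.** The functor $F_i$ splits a block of size one off the right of block $i$, applies $\kappa$ to it if $i=m$, and merges it into block $i+1$. The functor $E_i$ splits a block of size one off the left of block $i+1$, applies $\kappa^{\rm ra}$ to it if $i=m$, and merges it into block $i$.

### Proof of Theorem A(1)–(3)

(1) The coproduct gives
$$f_i\xi_\lambda=\sum_{j=0}^{\lambda_i-1}(-1)^{j|i|}q_i^{\lambda_i-1-j}\,\xi_{\lambda-\alpha_i}H_{(j)},$$
$$e_i\xi_\lambda=\sum_{j=0}^{\lambda_{i+1}-1}(-1)^{j|i+1|}q_{i+1}^{\lambda_{i+1}-1-j}\,\xi_{\lambda+\alpha_i}H'_{(j)}.$$
Here $H_{(j)}$ moves the new letter $j$ places to the left, and $H'_{(j)}$ moves it $j$ places to the right.

By (4.1), the corresponding coefficients of $[F_i\mathbf 1]$ and $[E_i\mathbf 1]$ are $v_i^{\lambda_i-1-j}$ and $(1-q^2)^{\delta_{im}}v_{i+1}^{\lambda_{i+1}-1-j}$. This proves the formulas on $\xi_\lambda$, and Hecke linearity proves them in general. The rest of (1) is Proposition 2.

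(2) This follows from Lemma 5(c) and the formula for $\kappa^{\rm la}$. For $F_i$ with source $\mathcal D_\lambda$ we get
$$F_i^{\rm ra}\cong v_i^{\lambda_i-1}v_{i+1}^{-\lambda_{i+1}}E_i.\tag{4.3}$$

(3) Functors acting on disjoint blocks commute. The isomorphism $E_iF_{i-1}\cong F_{i-1}E_i$ is associativity of merges. The isomorphism $E_iF_{i+1}\cong F_{i+1}E_i$ is coassociativity of splits.

For the same reasons, $F_m^2$ factors through $M_{1,1}(\kappa\odot\kappa)S_{1,1}:\chi_2^+\to\chi_2^-$. By (2.4), $S_{1,1}\mathbf 1=B_s$, which acts by zero on $\chi_2^-$. So $F_m^2=0$, and $E_m^2=0$ by adjunction. ∎

## 5. The odd commutator relation

By (F2) it suffices to treat $\mathcal D_{a|b}=\chi_a^+\odot\chi_b^-$, with $d=a+b$. Write $F=F_m$, and let $\eta,\varepsilon$ be the unit and counit of $F\dashv G$.

We have $\mathrm{Hom}(FG,GF)=\mathrm{Hom}(G,G^2F)=0$. So $\eta$ factors uniquely through $C=\mathrm{Cone}(\varepsilon)$. Let $Z$ be the fibre of $C\to GF$. Theorem A(4) is the following statement.

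**Proposition 6.** On $\mathcal D_{a|b}$, $Z\cong q^{2d}[2b]\,\mathrm{id}$.

*Proof.* By Lemma 4 it suffices to prove $Z\mathbf 1\cong q^{2d}\mathbf 1[2b]$. We use induction on $b$, for all $a$ at once. The case $d=0$ is trivial. Put
$$Q=\mathrm{End}(\mathbf 1)=\Bbbk[x_1,\dots,x_a],\qquad\omega=x_1\cdots x_a .$$

**Step 1: $Z$ commutes with $F$ and $G$ up to shift.** Since $F^2=0$, we have $ZF=\mathrm{Cone}(\varepsilon F)$ and $FZ=\mathrm{Cone}(F\eta)[-1]$. Since $\varepsilon F\circ F\eta=1$, the fibre of $\varepsilon F$ is the cone of $F\eta$. Arguing likewise for $G$, we obtain
$$ZF\cong FZ[2],\qquad GZ\cong ZG[2].\tag{5.1}$$

**Step 2: for $a\ge1$, the unit identifies $\mathrm{Hom}(\mathbf 1,GF\mathbf 1)$ with $Q/(\omega)$.** This complex is $\mathrm{End}(F\mathbf 1)$. By (4.1), Lemma 5(c) and Lemma 1(a), it is filtered by the modules $q^{2(j-1)}Q/(x_j)$ for $1\le j\le a$.

Its annihilator contains the product of the ideals $(x_j)$ and is contained in their intersection. So the ring map $Q\to\mathrm{End}(F\mathbf 1)$ has kernel $(\omega)$. Both $Q/(\omega)$ and $\mathrm{End}(F\mathbf 1)$ have graded dimension $(1-q^{2a})/(1-q^2)^a$. Hence the map is onto.

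**Step 3: the extreme weights.** If $b=0$, then $FG=0$ and $\mathcal D_{a|0}=\mathrm{Perf}(Q)$. Step 2 gives $Z\mathbf 1\cong(\omega)\cong q^{2a}\mathbf 1$.

If $a=0$ and $b\ge1$, then $\mathbf 1$ is the image under $F$ of the generator of $\mathcal D_{1|b-1}$. So (5.1) and induction give the claim. Here $GF=0$, and therefore
$$FG\mathbf 1\cong\mathbf 1\oplus q^{2b}\mathbf 1[2b-1]\quad\text{in }\mathcal D_{0|b}=\mathrm{Perf}(\Bbbk).\tag{5.2}$$

From now on $a,b\ge1$. Put $W'=\mathfrak S_a\times\mathfrak S_b$, and $w_j=s_as_{a-1}\cdots s_{a-j+1}$ for $0\le j\le a$. Let
$$\mathcal S=\langle\mathbf 1\nabla_{s_a}\nabla_u:u\in W'\rangle .$$
This subcategory is stable under $\mathcal H_a\boxtimes\mathcal H_b$. By Lemma 1(a), $\mathrm{Hom}(\mathbf 1\Delta_w,\mathcal S)=0$ unless $w\in W's_aW'$.

**Step 4: $Z\mathbf 1\in\langle\mathbf 1,\mathcal S\rangle$, and**
$$\mathrm{Hom}(\mathbf 1,FG\mathbf 1)\cong q^{2a}Q\oplus q^{2d}Q[2b-1].\tag{5.3}$$

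Write $F:\mathcal D_{a+1|b-1}\to\mathcal D_{a|b}$ as $\phi S$. Here $S=S_{a,1}$, and $\phi$ is the colour change followed by the odd merge. By Lemma 5(c), $SS^{\rm ra}\cong q^{2a}M_{a,1}^{\rm ra}M_{a,1}$. Let $\Gamma$ be the cone of the unit $\mathrm{id}\to M_{a,1}^{\rm ra}M_{a,1}$. We get a triangle
$$q^{2a}\phi\phi^{\rm ra}\to FG\to q^{2a}\phi\Gamma\phi^{\rm ra}.$$

The merge is bijective on $\mathrm{End}(\mathbf 1)$. So $\Gamma\mathbf 1$ is filtered by shifts of the $\mathbf 1\nabla_{w_j}$ with $j\ge1$. Also $\phi^{\rm ra}\mathbf 1\in\langle\mathbf 1\nabla_u:u\in\mathfrak S_b\rangle$. Hence $\phi\Gamma\phi^{\rm ra}\mathbf 1\in\mathcal S$.

The functor $\phi\phi^{\rm ra}$ is induced from $FG$ on $\mathcal D_{0|b}$. So (5.2) gives both (5.3) and $FG\mathbf 1\in\langle\mathbf 1,\mathcal S\rangle$.

Next, $F\mathbf 1\in\langle\mathbf 1\nabla_u:u\in\mathfrak S_a\rangle$. The image under $G$ of the generator of $\mathcal D_{a-1|b+1}$ is filtered by shifts of $\mathbf 1$ and of objects $\mathbf 1\nabla_{s_as_{a+1}\cdots s_j}$. Thus $GF\mathbf 1\in\langle\mathbf 1,\mathcal S\rangle$ as well.

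**Step 5: $\mathrm{Hom}(\mathbf 1,Z\mathbf 1)\cong q^{2d}Q[2b]$.** Let $P$ be the image under $F$ of the generator of $\mathcal D_{a+1|b-1}$. By (4.1) and Lemma 5(c) there is a triangle
$$Y\to P\to q^{-a}\mathbf 1,\tag{5.4}$$
where $Y$ is filtered by the $q^{j-a}\mathbf 1\Delta_{w_j}$ for $1\le j\le a$.

The variable $x_{a+1-j}$ acts by zero on $\mathbf 1\Delta_{w_j}$. So all Hom complexes into or out of $Y$ vanish after inverting $\omega$. In particular, the map from $\mathrm{Hom}(\mathbf 1,P)=q^aQ$ to $\mathrm{Hom}(\mathbf 1,q^{-a}\mathbf 1)$ is nonzero.

Since $P$ is in the image of $F$, the map $P\to q^{-a}\mathbf 1$ factors through the counit. So the counit induces a nonzero map $q^{2a}Q\to Q$ on the first summand of (5.3). Its image lies in $(\omega)$, by Step 2 and $\eta\varepsilon=0$. By degree, it is an isomorphism onto $(\omega)$.

Thus $\mathrm{Hom}(\mathbf 1,C\mathbf 1)$ has cohomology $Q/(\omega)$ in degree $0$ and $q^{2d}Q$ in degree $-2b$. Step 2 now gives the claim.

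**Step 6: the other pieces of $Z\mathbf 1$ vanish.** By (5.1) and induction, $GZ\cong q^{2d}[2b]G$. Hence
$$\mathrm{Hom}(P,Z\mathbf 1)\cong q^{2d}\,\mathrm{Hom}(P,\mathbf 1)[2b]\cong q^{2d+a}Q[2b].$$
By Step 5, $\mathrm{Hom}(q^{-a}\mathbf 1,Z\mathbf 1)$ is the same graded module. The map between them induced by (5.4) becomes invertible after inverting $\omega$. So it is a nonzero scalar, and $\mathrm{Hom}(Y,Z\mathbf 1)=0$.

Put $N=\mathrm{Hom}(\mathbf 1\Delta_{s_a},Z\mathbf 1)$. Since $Z$ is a module functor, for $u\in W'$ we have
$$\mathrm{Hom}(\mathbf 1\Delta_{s_a}\Delta_u,Z\mathbf 1)=\mathrm{Hom}(\mathbf 1\Delta_{s_a},Z(\mathbf 1\Delta_u^{-1})).$$
By (2.3) this is a shift of $N$. For $u\in\mathfrak S_a$ it is a shift by a power of $q$ only.

So $\mathrm{Hom}(Y,Z\mathbf 1)$ is filtered by $a$ copies of $N$, with no cohomological shifts. If $N$ were nonzero, its lowest cohomology would survive in this extension. Hence $N=0$.

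Therefore $\mathrm{Hom}(\mathbf 1\Delta_w,Z\mathbf 1)=0$ for all $w\in W's_aW'$. By Step 4 it also vanishes for every other $w\notin W'$. Lemma 1(b) and Step 5 give $Z\mathbf 1\cong q^{2d}\mathbf 1[2b]$. ∎

## 6. The even relations

In this section all compositions are monochromatic, with shift $v$. Let $\pi:\mathcal D_{(1^d)}\to\mathcal D_\lambda$ be the merge.

**Lemma 7.** $\pi\pi^{\rm ra}$ is a nonzero finite direct sum of $v$-shifts of the identity.

*Proof.* The even case is (2.4). In the odd case, $\pi$ is a composite of merges $M=M_{1,b-1}$, so it suffices to treat these.

By (4.2) there is a triangle on $\mathcal D_{0|b}$,
$$FG\to MM^{\rm ra}\xrightarrow{\,y\,}v^{-2}MM^{\rm ra}.$$
By (4.1), $MM^{\rm ra}\mathbf 1=\bigoplus_{j=0}^{b-1}v^{-2j}\Bbbk$. By (5.2), $FG\mathbf 1$ has total dimension $2$. So $y$ has rank $b-1$ at $\mathbf 1$. For degree reasons, it maps the $j$-th summand isomorphically to the $(j-1)$-st summand of the target, for each $j\ge1$.

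The counit $\varepsilon:MM^{\rm ra}\to\mathrm{id}$ is an isomorphism on the summand $j=0$. Hence
$$(\varepsilon y^j)_j:MM^{\rm ra}\to\bigoplus_{j=0}^{b-1}v^{-2j}\mathrm{id}$$
is invertible at $\mathbf 1$, and so it is invertible. ∎

**Lemma 8.** Let $\Phi,\Psi$ be good functors with source $\mathcal D_{(1^d)}$. Then $\mathrm{Hom}(\Phi,\Psi)$ has finite-dimensional cohomology in each bidegree, and evaluation at $\mathbf 1$ is surjective on cohomology.

*Proof.* In the even case the source is $\mathcal H_d$, and evaluation is an isomorphism.

In the odd case, call a complex *diagonal* if its cohomology is a sum of spaces $v^j\Bbbk$, with finite multiplicities and with $j$ bounded below. The objects $\Phi\mathbf 1$ and $\Psi\mathbf 1$ are tilting. So $\mathrm{Hom}(\Phi p,\Psi p)=\mathrm{Hom}(\Phi\mathbf 1,\Psi\mathbf 1)$ is diagonal.

The functor $p$ is a composite of $d$ colour changes, which we remove one at a time. By Lemma 3 and (4.2), a complex $\mathrm{Hom}(\Phi',\Psi')$ has a complete filtration with layers $v^{2i}\mathrm{Hom}(\Phi'\kappa,\Psi'\kappa)$, $i\ge0$.

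If these layers are diagonal, all connecting maps vanish, and only finitely many layers contribute to each internal degree. Then $\mathrm{Hom}(\Phi',\Psi')$ is diagonal and surjects onto layer $0$. Induction finishes the proof. ∎

**Proposition 9.** Good functors $\Phi,\Psi:\mathcal D_\lambda\to\mathcal D_\mu$ that induce the same map on $K_0$ are isomorphic.

*Proof.* By Lemma 5(b), $\Phi\mathbf 1\cong\Psi\mathbf 1$. By Lemma 8 this lifts to $\Phi\pi\cong\Psi\pi$. By Lemma 7, $g(v)\Phi\cong g(v)\Psi$ for some nonzero $g\in\mathbb N[v^{\pm1}]$.

A shift of $\mathrm{End}(\Phi)$ is a summand of $\mathrm{Hom}(\Phi\pi\pi^{\rm ra},\Phi)=\mathrm{End}(\Phi\pi)$. So it is finite-dimensional in each bidegree, and likewise for $\Psi$. Hence the Krull–Schmidt theorem applies.

No nonzero module functor is isomorphic to a nontrivial $v$-shift of itself, as one sees by evaluating at $\mathbf 1$. So the multiplicities of each indecomposable are Laurent polynomials in $v$, and we may cancel $g$. ∎

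### Proof of Theorem A(5) and (6)

For purely even compositions, the computation in §4 shows that $[E_i]$ and $[F_i]$ are the usual Chevalley operators for $U_q(\mathfrak{gl}_N)$.

For purely odd compositions, the same formulas hold with $q$ replaced by $v_-=-q^{-1}$. This substitution is an automorphism of the Hecke algebra fixing every $H_s$. So in either colour the relations hold on $K_0$, with parameter $v$.

Both sides of each relation are good functors, so Proposition 9 lifts the relation. This proves (5), and also (6) for $j\ne m$.

For $j=m$ and $i=m-1$, write $F_m=\phi S$ as in §5. The functor $\phi$ commutes with $F_{m-1}$. The functor $S$ is the even Chevalley functor into an additional empty block. So the required relation is $\phi$ composed with a purely even one.

For $j=m$ and $i=m+1$, write $F_m=M\circ(\kappa S)$. Now $\kappa S$ commutes with $F_{m+1}$, and $M$ is the odd Chevalley functor out of an additional block of size one. So the relation follows from a purely odd one.

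The same two factorisations work for $E_m$. ∎

## 7. The quartic relation

Fix a colour and $c\ge0$. Consider the functors
$$\Sigma=S_{c,1}M_{1,c},\qquad\Sigma'=(M_{1,c-1}\odot\mathrm{id})(\mathrm{id}\odot S_{c-1,1})$$
from $\mathcal D_{(1,c)}$ to $\mathcal D_{(c,1)}$. We set $\Sigma'=0$ if $c=0$.

**Lemma 10.** There is a morphism $v\Sigma'\to\Sigma$ whose cone $\beta_c$ satisfies $\beta_c\mathbf 1\cong\mathbf 1\nabla_{s_c\cdots s_1}$.

*Proof.* The case $c=0$ is trivial. Put $M'=M_{1,c-1}\odot\mathrm{id}$ and $M''=\mathrm{id}\odot M_{c-1,1}$. The associativity isomorphism $M_{c,1}M'\cong M_{1,c}M''$ has a mate
$$\gamma:M'(M'')^{\rm ra}\to M_{c,1}^{\rm ra}M_{1,c}.$$
We take $v^c\gamma$. Put $w_j=s_c\cdots s_{c-j+1}$. At $\mathbf 1$, the target of $\gamma$ is filtered by the $v^{-j}\mathbf 1\nabla_{w_j}$ with $0\le j\le c$. The source is filtered by those with $j<c$.

Let $j<c$ and $Y=\mathbf 1\Delta_{w_j}\in\mathcal D_{(1,c-1,1)}$. By the definition of the mate, the composite
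$$\mathrm{Hom}(M''Y,\mathbf 1)\to\mathrm{Hom}(M'Y,M'(M'')^{\rm ra}\mathbf 1)\xrightarrow{\gamma}\mathrm{Hom}(M'Y,M_{c,1}^{\rm ra}\mathbf 1)\cong\mathrm{Hom}(M_{1,c}M''Y,\mathbf 1)$$
is the map induced by $M_{1,c}$. It is bijective, because $M''Y\cong v^j\mathbf 1$.

So $\gamma$ induces a surjection between isomorphic graded modules, hence a bijection. By Lemma 1(b), its cone at $\mathbf 1$ is $v^{-c}\mathbf 1\nabla_{w_c}$. ∎

### Proof of Theorem A(7)

Put $a=\lambda_m$ and $b=\lambda_{m+1}$. Each of the four words in the square has the form $M\circ\Sigma_-\kappa\Sigma_+\circ S$. Here $S$ splits block $m-1$, $M$ merges into block $m+2$, and each $\Sigma_\pm$ is $\Sigma$ or $\Sigma'$ in the indicated colour.

The morphisms of Lemma 10 in the two colours therefore give the commutative square. Its total cone is $X=M\beta S$, where
$$\beta=\beta_b^-\,\kappa\,\beta_a^+:\mathcal D_{(1^+,a^+,b^-)}\to\mathcal D_{(a^+,b^-,1^-)}.$$
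The functor $F_m$ commutes with $M$ and $S$. So it suffices to prove $F_m\beta\cong\beta F_m$. Both sides vanish if $a=0$, so let $a\ge1$.

By Lemma 10, $\beta\mathbf 1\cong\mathbf 1\nabla_z$ with $z=s_{a+b}\cdots s_1$. This element depends only on $a+b$.

Let $w$ and $w'$ be the longest elements of the subgroups generated by $s_1,\dots,s_{a-1}$ and by $s_2,\dots,s_a$. By Lemma 5(b), $[a-1]_q!\,S_{a-1,1}\mathbf 1\cong\mathbf 1B_w$. Hence
$$[a-1]_q!\,F_m\beta\mathbf 1\cong\mathbf 1B_w\nabla_z,\qquad[a-1]_q!\,\beta F_m\mathbf 1\cong\mathbf 1\nabla_zB_{w'} .$$

We have $s_iz=zs_{i+1}$ for $i<a$. By (2.2), conjugation by $\nabla_z$ takes $B_{s_{i+1}}$ to $B_{s_i}$. So it takes $B_{w'}$ to a Soergel bimodule of class $b_w$, which must be $B_w$. The two displayed objects are therefore isomorphic.

Krull–Schmidt cancellation gives $F_m\beta\mathbf 1\cong\beta F_m\mathbf 1$. The endomorphism complex of this object is $\mathrm{End}(F_m\mathbf 1)$, which is nonnegative by Step 2 of §5. Lemma 4 gives $F_m\beta\cong\beta F_m$.

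By (4.3), the right adjoint of a word in the $F_i$ is a shift of the reversed word in the $E_i$. That shift is unchanged when two neighbouring letters are interchanged. So taking adjoints shows that $E_m$ commutes with the total fibre of the adjoint square, formed from the $E_i$ with the inverse shifts. ∎

By part (1), $[X]=(-1)^{\lambda_{m+1}}\theta$ on $K_0(\mathcal D_\lambda)$, where
$$\theta=f_{m+1}f_mf_{m-1}-qf_{m-1}f_{m+1}f_m-q^{-1}f_mf_{m-1}f_{m+1}+f_{m-1}f_mf_{m+1}.$$
The functor $F_m$ changes the parity of $\lambda_{m+1}$. So (7) lifts $f_m\theta+\theta f_m=0$. Given $f_m^2=0$, this is the quartic Serre relation. Theorem A is proved.

## 8. Proof of Theorem B

Extend scalars to $\mathbb C(q)$ on Grothendieck groups. Call $I\subset\mathfrak S_d$ *closed* if the span $\mathbf H_I$ of the $b_w$ with $w\in I$ is a left ideal. For closed $I$ put
$$\mathcal D_\lambda^I=\langle YB_w:Y\in\mathcal D_\lambda,\ w\in I\rangle=\langle\mathbf 1B_w:w\in I\rangle .$$
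Every module functor preserves these subcategories. So for closed sets $I'\subset I$, all our functors, adjunctions, isomorphisms and triangles descend to the Verdier quotients $\mathcal C_\lambda=\mathcal D_\lambda^I/\mathcal D_\lambda^{I'}$. We do not idempotent complete these quotients.

By (F3), $K_0(\mathcal D^I_\lambda)$ has as a basis the classes of the indecomposable summands $P$ of the objects $\mathbf 1B_w$, $w\in I$, taken up to shift.

Let $w_+$ be the longest element of $\mathfrak S_{\lambda^+}$. A shift of such a $P$ is a summand of $\mathbf 1B_{w_+}B_w$. The bimodule $B_{w_+}B_w$ is a sum of shifts of $B_{w'}$, where $w'\in I$ is longest in $\mathfrak S_{\lambda^+}w'$. By (∗), $[P]$ is proportional to $\xi_\lambda b_{w'}$ for one such $w'$.

Hence $\bigoplus_\lambda K_0(\mathcal D_\lambda^I)=V^{\otimes d}\mathbf H_I$. The Grothendieck group of a Verdier quotient is the cokernel, and $\mathbf H_d$ is semisimple. Therefore
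$$\bigoplus_\lambda K_0(\mathcal C_\lambda)\cong V^{\otimes d}\otimes_{\mathbf H_d}(\mathbf H_I/\mathbf H_{I'}).\tag{8.1}$$

Now let $L=L_1\otimes\dots\otimes L_r$. By super Schur–Weyl duality [Mi], $L_j\cong V^{\otimes d_j}\otimes_{\mathbf H_{d_j}}T_j$ for an irreducible left module $T_j$. Put $d=\sum d_j$ and $W'=\prod\mathfrak S_{d_j}$.

Every irreducible Hecke module in type $A$ is a left cell module [KL]. So $T_1\boxtimes\dots\boxtimes T_r$ is the subquotient attached to two closed subsets $I_0'\subset I_0$ of $W'$.

By [Ge], if $I_0\subset W'$ is closed, then the left ideal of $\mathbf H_d$ generated by $\mathbf H_{I_0}$ is spanned by the $b_{wu}$ with $u\in I_0$ and $w$ shortest in $wW'$. Applying this to $I_0$ and $I_0'$ gives closed sets $I'\subset I$ with
$$\mathbf H_I/\mathbf H_{I'}\cong\mathrm{Ind}(T_1\boxtimes\dots\boxtimes T_r).$$
For these sets, (8.1) is $L_1\otimes\dots\otimes L_r$. ∎

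## References

[BG] J. Bernstein, S. Gelfand, *Tensor products of finite and infinite dimensional representations of semisimple Lie algebras*, Compositio Math. 41 (1980).

[BY] R. Bezrukavnikov, Z. Yun, *On Koszul duality for Kac–Moody groups*, Represent. Theory 17 (2013).

[CKM] S. Cautis, J. Kamnitzer, S. Morrison, *Webs and quantum skew Howe duality*, Math. Ann. 360 (2014).

[EPV] A. Ellis, I. Petkova, V. Vértesi, *Quantum $\mathfrak{gl}_{1|1}$ and tangle Floer homology*, arXiv:1510.03483.

[EW] B. Elias, G. Williamson, *The Hodge theory of Soergel bimodules*, Ann. of Math. 180 (2014).

[Ge] M. Geck, *On the induction of Kazhdan–Lusztig cells*, Bull. London Math. Soc. 35 (2003).

[GR] D. Gaitsgory, N. Rozenblyum, *A Study in Derived Algebraic Geometry*, Vol. I, AMS, 2017.

[HSS] M. Hoyois, S. Scherotzke, N. Sibilla, *Higher traces, noncommutative motives, and the categorified Chern character*, Adv. Math. 309 (2017).

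[Kh] M. Khovanov, *How to categorify one-half of quantum $\mathfrak{gl}(1|2)$*, arXiv:1007.3517.

[KL] D. Kazhdan, G. Lusztig, *Representations of Coxeter groups and Hecke algebras*, Invent. Math. 53 (1979).

[KS] M. Khovanov, J. Sussan, *A categorification of the positive half of quantum $\mathfrak{gl}(m|1)$*, arXiv:1406.1676.

[LM] A. Lauda, A. Manion, *Ozsváth–Szabó bordered algebras and subquotients of category $\mathcal O$*, arXiv:1910.03770.

[LW] N. Libedinsky, G. Williamson, *Standard objects in 2-braid groups*, Proc. London Math. Soc. 109 (2014).

[Mi] H. Mitsuhashi, *Schur–Weyl reciprocity between the quantum superalgebra and the Iwahori–Hecke algebra*, Algebr. Represent. Theory 9 (2006).

[Ro] R. Rouquier, *Categorification of the braid groups*, arXiv:math/0409593.

[Sa] A. Sartori, *Categorification of tensor powers of the vector representation of $U_q(\mathfrak{gl}(1|1))$*, arXiv:1305.6162.

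[So] W. Soergel, *Kazhdan–Lusztig-Polynome und unzerlegbare Bimoduln über Polynomringen*, J. Inst. Math. Jussieu 6 (2007).

[Ti] Y. Tian, *A categorification of $\mathbf U_T(\mathfrak{sl}(1|1))$ and its tensor product representations*, arXiv:1301.3986.

[TVW] D. Tubbenhauer, P. Vaz, P. Wedrich, *Super $q$-Howe duality and web categories*, arXiv:1504.05069.

[Ya] Y. Yang, *Lagrangian construction of the enveloping superalgebra $U(\mathfrak{gl}_{m|n})$*, arXiv:2611.28832.
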